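\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}

\theoremstyle{plain}
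\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the effective normal algebraic stacks with reductive inertia groups that contain a given spherical homogeneous space as a dense open orbit. This extends the Luna--Vust theory to stacks, with no smoothness, separatedness or quotient hypothesis. All such stacks are \'etale over one universal stack, and they correspond to complexes of colored cones in which certain colors split in two. We determine which ones are locally quotients of spherical varieties, classify the separated ones by stacky colored fans, and prove a conjecture of Javanpeykar--Langlois--Terpereau.
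\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of Luna and Vust \cite{LV83,Kno91} describes the normal equivariant embeddings of a spherical homogeneous space by colored fans. For tori there is also a theory of stacky embeddings; see \cite{Iwa09,FMN,Tyo12,GS15,GM}. Geraschenko--Satriano \cite{GS15} proved that a normal torus embedding with affine diagonal and reductive inertia groups is Zariski locally a quotient of a toric variety, and globally so if it is smooth. Gillam--Molcho \cite{GM} classified the separated Deligne--Mumford ones.

Javanpeykar--Langlois--Terpereau \cite{JLT} took up the horospherical case. Their main result concerns smooth stacks and is conditional on a conjecture. Monahan \cite{Mon} then gave a combinatorial description of the quotients of horospherical varieties. Both papers point to the general spherical case as the next problem.

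Our aim is to classify the stacky embeddings of an arbitrary spherical homogeneous space. Let $k$ be an algebraically closed field of characteristic zero, let $G$ be a connected reductive group with Borel subgroup $B$, and let $\Omega=G/H$ be \emph{spherical}, i.e., $B$ has an open orbit in $\Omega$. We assume that $[G,G]$ is simply connected; every $G$-action is an action of a finite cover of $G$ with this property. A stack $\X$ is \emph{effective} if no smooth morphism from a scheme to $\X$ has a non-trivial automorphism.

\begin{definition}\label{def:main}
An \emph{abstract spherical stack} with open orbit $\Omega$ is an effective normal $G$-stack $\X$ of finite type whose geometric points have reductive inertia groups, together with a dense $G$-equivariant open immersion $\Omega\subseteq\X$.
\end{definition}

Here effectiveness is automatic if the diagonal is separated (Lemma \ref{lem:eff}). In particular, the definition includes all the stacks with affine diagonal and reductive inertia groups studied in \cite{GS15,JLT}.

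In Section \ref{sec:cones} we define a category $\C(\Omega)$ of \emph{stacky colored cones} in terms of the weight lattice, the valuation cone and the colors of $\Omega$. A \emph{colored complex} is a presheaf of finite sets $F$ on $\C(\Omega)$ such that $F(0)$ is a point and $F(c)$ is empty for all but finitely many isomorphism classes of $c$. Thus it consists of finitely many cones glued along faces. Our main result is the following.

\begin{theorem}\label{thm:class}
The category of abstract spherical stacks with open orbit $\Omega$, with the \'etale $G$-morphisms that are the identity on $\Omega$, is equivalent to the category of colored complexes. If $\X$ corresponds to $F$, then the $G$-orbits of $\X$ correspond to the elements of $\coprod_c F(c)/\Aut(c)$, where $c$ runs over the isomorphism classes of $\C(\Omega)$.
\end{theorem}

Each cone $c$ defines an explicit $B$-stack $\W_c$, the quotient of an affine variety by a torus. Theorem \ref{thm:class} rests on the following structure theorem.

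\begin{theorem}\label{thm:univ}
There is an effective normal quasi-separated $G$-stack $\U\supseteq\Omega$, locally of finite type and with reductive inertia groups, with the following properties.
\begin{enumerate}
\item Every abstract spherical stack with open orbit $\Omega$ has a unique \'etale morphism to $\U$ extending the identity of $\Omega$. This morphism is representable and $G$-equivariant.
\item The stack $\U$ is \'etale covered by the $G$-translates of the stacks $\W_c$, and its $G$-orbits correspond to the isomorphism classes of stacky colored cones.
\end{enumerate}
\end{theorem}

Two phenomena occur which are absent for varieties and for torus embeddings with affine diagonal. Faces can be glued with a twist by an element of a finite abelian group. Moreover, a color of type $2a$ has two halves, and a cone may contain only one of them. The second phenomenon gives smooth Deligne--Mumford stacks that are not quotients of spherical varieties even in an equivariant \'etale neighborhood of an orbit (Example \ref{ex:half}).

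The classification tells us when none of this happens. By a \emph{spherical quotient} we mean a stack $[X/K]$, where $K$ is a torus and $X$ is a spherical $G\times K$-variety. Untwisted complexes and stacky colored fans are defined in Section \ref{sec:app}.

\begin{theorem}\label{thm:quot}
\begin{enumerate}
\item An abstract spherical stack is covered by $G$-stable open spherical quotients if and only if its colored complex is untwisted.
\item The separated abstract spherical stacks with open orbit $\Omega$ correspond bijectively, up to isomorphism, to stacky colored fans. The coarse space is the spherical variety of the underlying colored fan.
\end{enumerate}
\end{theorem}

Finally, we prove \cite[Conjecture 1.3]{JLT}, which is the horospherical case of the next theorem. An open substack is \emph{big} if its complement has codimension at least two.

\begin{theorem}\label{thm:conj}
Suppose that $\Omega$ has no color of type $2a$. Let $\X$ be a smooth abstract spherical stack with open orbit $\Omega$, affine diagonal and $\Pic(\X)=0$. If $\X$ contains a big open quasi-affine scheme, then $\X$ is a quasi-affine scheme.
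\end{theorem}

The hypothesis on the colors cannot be dropped (Example \ref{ex:conj}).

Section \ref{sec:actions} shows that abstract spherical stacks have finitely many orbits. In Section \ref{sec:cones} we construct the charts $\W_c$, and in Section \ref{sec:local} we prove that they are the only local models. The stabilizers in $G$ are usually not reductive, so we apply the slice theorem of Alper--Hall--Rydh \cite{AHR} to a parabolic subgroup instead. The charts only carry an infinitesimal action of $G$. In Section \ref{sec:univ} we integrate it and glue their translates to obtain $\U$. In Section \ref{sec:class} we compute the equivariant \'etale topos of $\U$, and Section \ref{sec:app} contains the applications.

\begin{remark}
For $G=\{1\}$, the stack $\U$ is Olsson's stack of fine saturated logarithmic structures \cite{Ols03}, and Theorem \ref{thm:class} is a form of the correspondence between Artin fans and cone stacks \cite{CCUW}. That theory suggested the shape of our statements, and our use of relative connected components follows \cite{ACMW}. The use of the slice theorem comes from \cite{GS15,JLT}, and the idea of working with $B$-charts stable under the Lie algebra of $G$ goes back to \cite{LV83}. We do not describe the non-\'etale morphisms between abstract spherical stacks.
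\end{remark}

\noindent\textbf{Conventions.} Stacks are algebraic and locally of finite type over $k$, and ``finite type'' includes quasi-separated. Group actions on stacks are as in \cite{Rom05}. We fix a maximal torus $T\subseteq B$ and an isomorphism $\mathbf e$ from $\Q/\Z$ to the roots of unity in $k$. Parabolic subgroups $P$ contain $B$, and $P_u$ is the unipotent radical. Since $\Pic(P)=0$, line bundles on normal $P$-varieties are linearizable. For standard facts on spherical varieties we refer to \cite{Kno91,Tim11}.

\section{Group actions on algebraic stacks}\label{sec:actions}

\subsection{Effective stacks}
We identify representable \'etale morphisms to a stack with cartesian \'etale sheaves of sets on it.

\begin{lemma}\label{lem:eff}
A reduced stack with separated diagonal and a dense open subspace is effective. A stack that is smooth and representable over an effective stack is effective. An \'etale morphism from an effective stack is representable.
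\end{lemma}
\begin{proof}
In the first case, an automorphism of a smooth morphism from a scheme $S$ is a generically trivial section of a separated group over the reduced scheme $S$. The second assertion holds because representable morphisms are faithful. For the third, the relative inertia is \'etale over the source and all its sections over smooth schemes are trivial, so it is trivial.
\end{proof}

\subsection{Two local structure theorems}

\begin{theorem}[{\cite[Theorem 1.1]{AHR}}]\label{thm:AHR}
Let $\Y$ be a stack of finite type with affine stabilizers, and let $y\in\Y(k)$ have a reductive stabilizer with identity component $\Gamma$. There are a connected affine $\Gamma$-scheme $Z$, a fixed point $z\in Z$ and an \'etale morphism $([Z/\Gamma],z)\to(\Y,y)$ inducing the inclusion of $\Gamma$ on stabilizers.
\end{theorem}

\begin{theorem}[{\cite{BLV}, \cite[Theorem 2.3]{Kno94}, \cite[\S29]{Tim11}}]\label{thm:LST}
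Let a connected reductive group act on a normal variety $X$. Let $\delta$ be an effective Cartier divisor stable under a Borel subgroup, and let $P$ be its stabilizer. Then $X\setminus\delta\cong P\times^LZ=P_u\times Z$ for a Levi subgroup $L$ of $P$ and a closed $L$-stable subvariety $Z$. If $X$ is spherical and toroidal and $\delta$ is the sum of the colors, then $X\setminus\delta$ meets every orbit, $[L,L]$ acts trivially on $Z$, and $Z$ is toric under a quotient of $L$.
\end{theorem}

\subsection{Inertia groups and orbits}
For a $k$-point $x$ of a $G$-stack $\X$, we write $G_x$ for the image in $G$ of its stabilizer in $[\X/G]$. We say that $x$ is \emph{general in its orbit} if $BG_x$ is open in $G$.

\begin{proposition}\label{prop:orbits}
Let $\X$ be an abstract spherical stack. The identity components of the inertia groups of its $k$-points are tori. There are finitely many $G$-orbits, and each contains a point that is general in it.
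\end{proposition}
\begin{proof}
(The first part is a variant of an argument in \cite[\S3]{GS15}.) Apply Theorem \ref{thm:AHR} to $x\in\X(k)$. Then $Z$ is a normal variety, and the stabilizers in $\Gamma_1=[\Gamma,\Gamma]$ are reductive and generically finite. Suppose that $\Gamma_1\neq\{1\}$. The fiber of $Z\to Z/\!\!/\Gamma_1$ through $z$ has positive dimension, so it contains an orbit whose boundary is $\{z\}$. This orbit is affine by Matsushima's criterion, so its boundary has codimension one. It is therefore an affine curve, which cannot be homogeneous under a semisimple group.

Let $\bar X$ be a complete toroidal embedding of $\Omega$. As in \cite[\S5]{JLT}, let $\X'$ be the normalization of the closure of $\Omega$ in $\X\times\bar X$. It is representable, proper and surjective over $\X$. By Theorem \ref{thm:LST}, an open substack $P_u\times\mathcal Z$ of $\X'$ meets all $G$-orbits, where $\mathcal Z$ is normal and has a dense open orbit under a maximal torus $T'$ of $B$. The stabilizers of $[\mathcal Z/T']$ have tori as identity components. By Theorem \ref{thm:AHR}, this stack is \'etale covered by quotients of normal varieties by tori acting with a dense orbit. Hence it has finitely many points. Thus $\X'$ has finitely many $G$-orbits, each with a dense $B$-orbit, and the same follows for $\X$.
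\end{proof}

\section{Stacky colored cones and their charts}\label{sec:cones}

\subsection{Colors and half-colors}\label{sec:colors}
Let $O\subseteq\Omega$ be the open $B$-orbit. Let $\Lambda$ be the lattice of weights of the $B$-eigenfunctions $f_\lambda\in k(\Omega)$, normalized at a point of $O$, and let $N=\Hom(\Lambda,\Z)$. Let $\V\subseteq N_\Q$ be the cone of $G$-invariant valuations. The \emph{colors} are the $B$-stable prime divisors of $\Omega$. They form a set $\D$, and their valuations define a map $\rho\colon\D\to N$.

We recall the following facts from \cite{Lun97,Lun01}; see also \cite[\S30]{Tim11}. Let $\alpha$ be a simple root with minimal parabolic subgroup $P_\alpha$, and let $x\in O$. There are at most two points $z=pB$ of $P_\alpha/B\cong\mathbb P^1$ with $p^{-1}x\notin O$. For each of them, $p^{-1}x$ lies on a color $D_z$. Every color arises in this way, and
\begin{equation}\label{eq:coroot}
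\sum_z\rho(D_z)=\alpha^\vee|_\Lambda.
\end{equation}
Let $\Pi_2$ be the set of simple roots for which there are two points $z_1,z_2$. If $\alpha\in\Pi_2$, then $\alpha$ is non-positive on $\V$, and on $\rho(D)$ for every color $D\neq D_{z_1},D_{z_2}$. Viewing the $z_i$ in the affine line $(P_\alpha\setminus B)/B$, we obtain a $B$-eigenfunction on $O$:
\begin{equation}\label{eq:disc}
(z_1-z_2)^2\in k^\times f_{-2\alpha}.
\end{equation}
If $D_{z_1}=D_{z_2}$, this color is of \emph{type $2a$}. It determines $\alpha$, and we denote it by $D_\alpha$.

Let $\widetilde\D$ be obtained from $\D$ by replacing each color $D_\alpha$ of type $2a$ by two \emph{half-colors} $D_\alpha^\pm$, with $\rho(D_\alpha^\pm)=\rho(D_\alpha)$. The lattice $N$ acts on $\widetilde\D$: an element $a$ exchanges $D_\alpha^+$ and $D_\alpha^-$ exactly when $\langle2\alpha,a\rangle$ is odd, and it fixes the other colors.

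Let $N_T\subseteq N$ be the image of the cocharacter lattice of $T$. It has finite index and acts trivially on $\widetilde\D$. The connected $B$-equivariant \'etale covers $O'\to O$ correspond to the lattices $N_T\subseteq N'\subseteq N$. The weight lattice $\Lambda'$ of $O'$ is the dual of $N'$. The Galois group is $N/N'$, with $a^*f_\lambda=\mathbf e(\langle\lambda,a\rangle)f_\lambda$.

Note that a $B$-equivariant finite \'etale cover of a $P$-variety $X$ is $P$-equivariant, since $[X/B]\to[X/P]$ is smooth and proper with simply connected fibers.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item Every $v\in\V$ extends uniquely to $k(O')$, and $v(\xi h)\geq v(h)$ for all $\xi\in\operatorname{Lie}G$ and $h\in k(O')$.
\item A color $D$ is unramified in $k(O')$ if and only if $\rho(D)\in N'$. In that case the divisors over $D$ correspond, $N$-equivariantly, to the elements of $\widetilde\D/N'$ over $D$.
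\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $v\neq0$, it is a multiple of the valuation of a $G$-stable divisor on a toroidal embedding. By Theorem \ref{thm:LST} we are reduced to a toric divisor and an isogeny of tori, where there is only one divisor upstairs. The vector field $\xi$ is logarithmic along the divisor, and remains so on the cover.

(2) The first assertion is Kummer theory. Let $D$ be unramified and arise from $\alpha$. By \eqref{eq:coroot}, all the colors $D_z$ are unramified. So the normalization of the orbit $P_\alpha O$ in $O'$ is \'etale over it, and is homogeneous under $P_\alpha$. Its $B$-stable prime divisors correspond to the points $z$ modulo the stabilizer of a point of $O'$. Hence $D$ splits only if it is of type $2a$ and $z_1-z_2$ is single-valued on $O'$. By \eqref{eq:disc} this means $\alpha\in\Lambda'$. The two divisors are then labelled by the two values of $(z_1-z_2)/f_{-\alpha}$.
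\end{proof}

\subsection{The category of cones}
\begin{definition}\label{def:cone}
A \emph{stacky colored cone} $c$, or simply a \emph{cone}, consists of a lattice $N_c$, a homomorphism $\beta\colon N_c\to N$, a subset $\F\subseteq\widetilde\D$, a map $\rho_c\colon\F\to N_c\setminus\{0\}$ with $\beta\rho_c=\rho$, and a strictly convex cone $\sigma$ spanning $(N_c)_\Q$. With $\V_c=\beta^{-1}(\V)$, we require that
\begin{enumerate}
\item $\F$ and $\rho_c$ are invariant under $\beta(N_c)$;
\item $\sigma$ is generated by $\rho_c(\F)$ and finitely many elements of $\V_c$;
\item the interior $\sigma^\circ$ meets $\V_c$.
\end{enumerate}
We put $N_c'=N_T+\beta(N_c)$. A \emph{level} of $c$ is a lattice $N_c'\subseteq N'\subseteq N$ under which $\F$ and $\rho_c$ are invariant. We call $c$ \emph{symmetric} if $N$ is a level.
\end{definition}

We add a subscript to $\beta,\F,\sigma$ when needed. If the relative interior of a face $\tau$ of $\sigma$ meets $\V_c$, then $\tau$, the lattice $N_c\cap\Q\tau$ and the set $\rho_c^{-1}(\tau)$ form a cone, called a \emph{face} of $c$.

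\begin{definition}\label{def:cat}
A \emph{face map} $d\to c$ is a pair $(\phi,a)$, where $a\in N$ and $\phi\colon N_d\to N_c$ is a homomorphism over $N$, with the following property. There is a face $e$ of $c$ such that $\phi$ is an isomorphism $(N_d,\sigma_d)\to(N_e,\sigma_e)$, $a\F_d=\F_e$, and $\rho_c(aD)=\phi\rho_d(D)$ for $D\in\F_d$. Face maps compose by $(\phi,a)(\phi',a')=(\phi\phi',a+a')$.

Let $R_d\subseteq N$ be generated by the vectors $\rho(D_{z_1}),\rho(D_{z_2})$ for those $\alpha\in\Pi_2$ that vanish on $\beta(N_d)$. The objects of the category $\C=\C(\Omega)$ are the cones. Its morphisms $d\to c$ are the face maps, with $a$ taken modulo $N_c'+R_d$. The auxiliary category $\C_B$ is defined in the same way, with $a$ taken modulo $N'_c$.
\end{definition}

Composition is well defined because $N'_d\subseteq N'_c$ and $R_c\subseteq R_d$ whenever there is a face map $d\to c$.

\subsection{Charts}
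Let $N'$ be a level of $c$, with cover $O'$. Let $M_c$ be the dual of $N_c$, and let $K=K_c$ be the torus with characters $\chi^m$, $m\in M_c$. For $n\in\V_c$ and $D\in\F/N'$, Lemma \ref{lem:cover} allows us to define valuations on $k[O'\times K]$ by
\[
v_n\Big(\sum h_m\chi^m\Big)=\min_m\big((\beta n)(h_m)+\langle m,n\rangle\big),\qquad
w_D\Big(\sum h_m\chi^m\Big)=\min_m\big(v_D(h_m)+\langle m,\rho_cD\rangle\big).
\]
We define $W=W_{c,N'}$ by
\[
k[W]=\{f\in k[O'\times K]: w_D(f)\geq0\text{ for }D\in\F/N',\ v_n(f)\geq0\text{ for }n\in\sigma\cap\V_c\}.
\]
The \emph{chart} is the $B$-stack $\W_{c,N'}=[W/K]$. For $N'=N'_c$ we write $W_c$, $\W_c$ and $O_c$. Note that $f_\lambda\chi^{-\beta^*\lambda}$ is a unit of $k[W]$ for every $\lambda\in\Lambda'$.

\begin{proposition}\label{prop:chart}
\begin{enumerate}
\item $W$ is a normal affine variety with principal open subset $O'\times K$. In its definition it suffices to let $n$ run over a subset of $\V_c$ which, together with $\rho_c(\F)$, generates $\sigma$. A parabolic subgroup $P$ acts on $W$, extending the $B$-action on $[W/K]$, and $W\cong P\times^LZ$ for an affine spherical $L\times K$-variety $Z$.
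\item $W$ has a unique closed $B\times K$-orbit $Y$. It is $P$-stable, and it is the center of $v_n$ for all $n\in\sigma^\circ\cap\V_c$. The stabilizer in $B\times K$ of a point of $Y$ is connected if and only if $N'=N'_c$. Its stabilizer in $K$ has cocharacter lattice $\ker\beta$.
\item Every $\xi\in\operatorname{Lie}G$ extends to a $K$-invariant derivation $\tilde\xi$ of $k[W]$ such that $v_n(\tilde\xi f)\geq v_n(f)$ for all $n\in\V_c$.
\item The valuations of the $B\times K$-stable prime divisors of $W$ are all the $w_D$ and some of the $v_n$. The map $m\mapsto\dv\chi^m$ identifies $M_c$ with the group of $B$-stable Cartier divisors of $[W/K]$, and $\sigma^\vee\cap M_c$ with the effective ones.
\item For levels $N''\subseteq N'$, the morphism $\W_{c,N''}\to\W_{c,N'}$ is an $N'/N''$-torsor.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a smooth projective toroidal embedding $\bar X$ of $\Omega$. Remove the closures of the colors not lying under $\F$, and let $X_1$ be the normalization of the result in $O'$. The removed divisor contains no $G$-orbit, so it is globally generated and $X_1$ is proper over an affine variety. By Lemma \ref{lem:cover} and purity, $X_1$ is branched only along the normal crossings boundary. Hence it is $\Q$-factorial, and the stabilizer $Q$ of the removed divisor acts on it. Theorem \ref{thm:LST}, applied to $\bar X$, gives $X_1\cong Q_u\times Z_1$, with $Z_1$ spherical under a Levi subgroup of $Q$. The higher direct images of the structure sheaf vanish for proper equivariant morphisms of spherical varieties (\cite{Bri90}; see \cite[\S31]{Tim11}). Therefore $H^1(X_1,\cO)=0$.

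Let $X_2\subseteq X_1$ be the complement of the closures of the divisors over colors that are not in $\F/N'$. Theorem \ref{thm:LST}, applied to $Z_1$, gives $X_2\cong P\times^LZ_2$ for a parabolic subgroup $P\subseteq Q$. Since $\bar X$ is complete and toroidal, each $v\in\V$ has a center on $X_2$ which is not contained in the closure of a divisor over a color. In particular $v\geq0$ on $k[P_u]$.

(1) Let $\Omega_2\subseteq X_2$ be the preimage of $\Omega$. The conditions $w_D\geq0$ define the algebra
\[
A=\bigoplus_{m\in M_c}H^0\Big(\Omega_2,\cO\big(\textstyle\sum_D\langle m,\rho_cD\rangle D\big)\Big).
\]
Linearizing a basis of these line bundles makes $P$ act on $A$. The resulting $B$-action differs from the obvious one by a homomorphism $B\to K$. We have $A=k[P_u]\otimes\bigoplus_\mu V_\mu$, where the $V_\mu$ are pairwise non-isomorphic simple $L\times K$-modules. Their highest weight vectors are the $f_\lambda\chi^m$ such that $\bar\mu:=\beta^*\lambda+m$ is non-negative on $\rho_c(\F)$.

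The valuation $v_n$ is $P$-invariant. Indeed, its restriction to $k(O')$ is invariant by Lemma \ref{lem:cover}. So $P(k)$ can only move it by a homomorphism to a lattice, and $P(k)$ is generated by divisible subgroups. Thus $\{v_n\geq r\}$ is a $P\times K$-stable $k[P_u]$-submodule of $A$. It must then be $k[P_u]\otimes\bigoplus_{\langle\bar\mu,n\rangle\geq r}V_\mu$. It follows that
\begin{equation}\label{eq:ring}
k[W]=k[P_u]\otimes k[Z],\qquad k[Z]=\bigoplus_{\bar\mu\in\sigma^\vee}V_\mu,
\end{equation}
and that generators of $\sigma$ suffice. The highest weight vectors of $k[Z]$ span a finitely generated monoid algebra, so $k[Z]$ is finitely generated \cite[Appendix D]{Tim11}. It is normal because $k[W]$ is cut out by valuations. Inverting $\chi^m$ for $m$ in the interior of $\sigma^\vee$ gives $k[O'\times K]$.

(2) By \eqref{eq:ring}, the center $Y$ of $v_n$ has coordinate ring $k[P_u]\otimes\bigoplus_{\bar\mu=0}V_\mu$. These $V_\mu$ are spanned by the units $f_\lambda\chi^{-\beta^*\lambda}$. So $Y$ is a single $B\times K$-orbit, and it is the only closed $P\times K$-orbit. If $Y'$ is a closed $B\times K$-orbit, then $PY'$ is closed, so $Y'$ meets $Y$. The weight lattice of $Y$ is $\{(\lambda,-\beta^*\lambda):\lambda\in\Lambda'\}$. It is saturated in the character group of $B\times K$ if and only if $N'=N_c'$, and its projection to $M_c$ has annihilator $\ker\beta$.

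(3) The vector field $\xi$ is regular on $X_1$ by Lemma \ref{lem:cover}. Let $D\in\F/N'$, and let $s_i$ be local equations of a Cartier multiple $r\bar D$ on $X_1$. The functions $\xi s_i/s_i-\xi s_j/s_j$ form a cocycle with values in $\cO$, which is a coboundary. So there is a rational function $q_D$ such that $q_D-\xi s_i/(rs_i)$ is regular on each open set of the covering. In particular $q_D$ is regular outside $\bar D$, and $v(q_D)\geq0$ for all $v\in\V$. Put
\[
\tilde\xi(h\chi^m)=\Big(\xi h+h\sum_D\langle m,\rho_cD\rangle q_D\Big)\chi^m.
\]
This derivation does not decrease $v_n$. It preserves the condition $w_D\geq0$, because $q_D$ has the same polar part as $\xi z/z$ for a uniformizer $z$ at $D$.

(4) The valuation of a prime divisor outside $O'\times K$ belongs to any finite family defining $k[W]$ in $k[O'\times K]$. If $\xi$ is transversal to $D$, then $q_D$ satisfies all the defining inequalities except $w_D\geq0$. Hence $w_D$ occurs. A linearized line bundle on $W$ has a $B\times K$-eigensection that is non-zero on $Y$, since restriction from $Z$ to $Y\cap Z$ is surjective on sections and $L\times K$ is reductive. This section vanishes nowhere by (2). So a stable Cartier divisor is the divisor of some $f_\lambda\chi^m$, that is, of $\chi^{m+\beta^*\lambda}$. Finally, $\chi^m$ is regular if and only if $m\in\sigma^\vee$.

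(5) The group $N'/N''$ acts on $k[W_{c,N''}]$ with invariants $k[W]$, and each of its eigenspaces contains a unit.
\end{proof}

We fix a $k$-point $y_c$ in the closed $B$-orbit of $\W_c$.

\begin{lemma}\label{lem:local}
Let $\cN\to\W_c$ be a representable \'etale $B$-morphism. Each point of the fiber over $y_c$ lies on a unique $B$-equivariant section. In particular, an \'etale $B$-morphism $\W_d\to\W_c$ that maps the closed orbit to the closed orbit is an isomorphism.
\end{lemma}
\begin{proof}
We have $[\W_c/P]=[Z/L\times K]$. By Luna's slice theorem \cite{Lun73}, this is the quotient of an affine scheme with a fixed point and only constant invariants by a reductive group. Such a stack is coherently complete along its closed point \cite[Theorem 1.3]{AHR}. By Tannaka duality \cite[Theorem 1.1]{HR}, an \'etale sheaf on it has the same global sections as its restriction to the residual gerbe. By proper base change for $[\W_c/B]\to[\W_c/P]$, an \'etale sheaf on $[\W_c/B]$ has the same global sections as its restriction to $[Y/B\times K]$. This is the classifying stack of a connected group, which proves the first assertion. For the second, a section through the closed orbit of $\W_d$ is an open immersion whose $B$-stable image contains that orbit. So it is surjective.
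\end{proof}

\subsection{Morphisms to charts}\label{sec:umor}
Let $S$ be a normal noetherian scheme, $S^0\subseteq S$ a dense open subset and $u\colon S^0\to O$ a morphism. A \emph{$u$-morphism} $S\to\W_c$ is a morphism whose restriction to $S^0$ is a lift $u'\colon S^0\to O_c$ of $u$. The $K$-torsor $W_c\to\W_c$ is trivialized over $O_c$. Hence a $u$-morphism is the same as a lift $u'$ together with a homomorphism $\delta$ from $M_c$ to the group of Cartier divisors supported on $S\setminus S^0$, such that
\begin{equation}\label{eq:umor}
u'^*h\in H^0\big(S,\cO(\delta(m))\big)\quad\text{whenever }h\chi^m\in k[W_c].
\end{equation}
It has no non-trivial automorphisms.

\begin{proposition}\label{prop:mor}
The \'etale $B$-morphisms $\W_d\to\W_c$ that are compatible with the rational maps to $O$ correspond bijectively to the morphisms $d\to c$ of $\C_B$.
\end{proposition}
\begin{proof}
Let $e$ be a face of $c$, cut out by $m_0\in\sigma_c^\vee\cap M_c$. Inverting $\chi^{m_0}$ removes the inequalities given by the generators outside $\sigma_e$. So $\W_c\setminus\dv\chi^{m_0}=\W_{e,N'_c}$. A face map $(\phi,a)$ with image $e$ therefore gives an \'etale morphism
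\[
\W_d\cong\W_e\to\W_{e,N'_c}\subseteq\W_c,\qquad h\chi^m\mapsto a^*(h)\chi^{\phi^*m}.
\]
It determines, and is determined by, $\phi$ and the class of $a$ modulo $N_c'$.

Conversely, let $f\colon\W_d\to\W_c$ be given. Its restriction $O_d\to O_c$ is the projection followed by some $a\in N/N'_c$. Let $\phi$ be dual to the pull-back of $B$-stable Cartier divisors. Then $\phi$ is a homomorphism over $N$ with $\phi(\sigma_d)\subseteq\sigma_c$, and $f$ is given by the formula above. Choose $n\in\sigma_d^\circ\cap\V_d$, and let $e$ be the face of $c$ with $\phi(n)\in\sigma_e^\circ$. Then $\phi^*m_0=0$, so $f$ factors through $\W_{e,N'_c}$. By Lemma \ref{lem:local} it lifts to $f'\colon\W_d\to\W_e$. The morphism $f'$ sends the center of $v_n$ to the center of $v_{\phi(n)}$, so it is an isomorphism. By Proposition \ref{prop:chart}(4), it identifies the lattices, the cones and the divisors over colors with their vectors. Thus $(\phi,a)$ is a face map.
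\end{proof}

\section{Describing abstract spherical stacks locally}\label{sec:local}

In this section $\X$ is an abstract spherical stack with open orbit $\Omega$.

\begin{lemma}\label{lem:recog}
Let $W_1$ be an affine $B\times K_1$-variety, where $K_1$ is a torus acting faithfully, and let $\W=[W_1/K_1]\to\X$ be an \'etale $B$-morphism. Suppose that $\W$ has a unique closed $B$-orbit, and that the image $x$ of one of its points is general in its orbit. Then $\W\cong\W_{c,N'}$ for a cone $c$ and a level $N'$, compatibly with the rational maps to $O$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:eff} the morphism is representable, so the preimage of $O$ is one of the covers $O'$ of Section \ref{sec:colors}. Let $M$ be the lattice of $B$-stable Cartier divisors of $\W$, let $K$ be the torus with character group $M$, and let $W=\Spec_\W\bigoplus_{m\in M}\cO(m)$. Since $\Pic(O')=0$, every line bundle on $\W$ is some $\cO(m)$. Hence $K_1$ acts freely on the affine variety $W\times_\W W_1$, and the quotient $W$ is an affine variety.

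The complement of the affine open subset $O'\times K$ in $W$ is a union of prime divisors, with valuations $w_1,\dots,w_r$. They define vectors $n_i$ in the dual lattice $N_c$ of $M$, which generate a cone $\sigma$ of full dimension. The ideal of the complement contains an eigenfunction, so some $m\in M$ is positive on all the $n_i$. Thus $n_i\neq0$ and $\sigma$ is strictly convex. Let $\beta\colon N_c\to N'$ be dual to $\lambda\mapsto\dv f_\lambda$. Being $K$-invariant, $w_i$ is determined by $n_i$ and its restriction to $k(O')$. If its divisor lies over $\X\setminus\Omega$, then $n_i\in\V_c$ and $w_i=v_{n_i}$ by Lemma \ref{lem:cover}. Otherwise $w_i$ restricts to $v_D$ for some $D\in\widetilde\D/N'$.

We claim that $D$ determines $i$. Let $z$ be a uniformizer at $D$, and choose $\xi\in\operatorname{Lie}G$ such that $\xi z$ is a unit at $D$. The infinitesimal automorphism $\xi$ of $\X$ lifts to $\W$ by \'etaleness. It lifts further to a $K$-invariant derivation $\tilde\xi$ of $k[W]$, because $H^1(\W,\cO)=0$. As $\chi^mz^{-\langle m,n_i\rangle}$ is a unit for $w_i$, the function
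\[
\tilde\xi\chi^m/\chi^m-\langle m,n_i\rangle\,\xi z/z\in k(O')
\]
is regular at $D$. So $D$ determines $n_i$, and the claim follows. Let $\F\subseteq\widetilde\D$ be the union of the classes $D$ that occur, and put $\rho_c(D)=n_i$.

It remains to check that $\sigma^\circ$ meets $\V_c$. If $x\in\Omega$, then $\W=O'$ and $N_c=0$. Otherwise, take the normalized blow-up of $\X$ along $\overline{Gx}$, and an exceptional prime divisor dominating $\overline{Gx}$. Its valuation on $k(\Omega)$ lies in $\V$. Since $x$ is general in its orbit, the closed orbit of $W$ is a component of the preimage of $\overline{Gx}$. So the pull-back of the exceptional divisor has a component dominating that orbit. Its valuation defines $n\in\V_c$. Every non-zero effective $m\in M$ contains the closed orbit, so $\langle m,n\rangle>0$ and $n\in\sigma^\circ$.

We have defined a cone $c$ with level $N'$. By normality and Proposition \ref{prop:chart}(1), we have $W=W_{c,N'}$.
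\end{proof}

\begin{theorem}\label{thm:local}
Let $x\in\X(k)$ be general in its orbit. There are a cone $c$ and an \'etale $B$-morphism $\W_c\to\X$, compatible with the rational maps to $O$, that sends $y_c$ to $Bx$.
\end{theorem}
\begin{proof}
Let $P$ be the stabilizer of the open $B$-orbit of $G/G_x$. By Theorem \ref{thm:LST}, we have $[L,L]\subseteq P\cap G_x\subseteq L$ for a Levi subgroup $L$ of $P$. So the stabilizer of $x$ in $[\X/P]$ is reductive. Let $\Gamma$ be its identity component and $\Gamma_1=[\Gamma,\Gamma]$. The surjection $\Gamma_1\to[L,L]$ has finite kernel by Proposition \ref{prop:orbits}. It is an isomorphism because $[L,L]$ is simply connected.

Theorem \ref{thm:AHR} gives an \'etale morphism $[Z/\Gamma]\to[\X/P]$. The variety $Z$ has a dense orbit, so the fixed point $z$ is its only closed orbit. Pulling back $\X$, we get a $\Gamma$-equivariant $P$-torsor $E\to Z$ and an \'etale $P$-morphism $\W=[E/\Gamma]\to\X$. The fiber $E_z\cong P$ is the only closed $P\times\Gamma$-orbit of the affine variety $E$, and $\Gamma_1$ acts on it freely with closed orbits. By Luna's slice theorem, $E\to W_1:=E/\!\!/\Gamma_1$ is a torsor over an open set containing the image of $E_z$. The largest such open set is $P\times\Gamma$-stable, so it is all of $W_1$. Thus $\W=[W_1/K_1]$, where $K_1=\Gamma/\Gamma_1$ is a torus.

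An element of $K_1$ acting trivially on $W_1$ gives an automorphism of $W_1\to\W$. It becomes trivial in $\X$, which is effective. Since $\W\to\X$ is injective on inertia groups over $z$, the element is trivial. Moreover, $\Gamma$ acts transitively on $B\backslash P$, with connected stabilizers. So the closed $P$-orbit of $\W$ is a single $B$-orbit with connected stabilizer in $[\W/B]$. As $P/B$ is complete, it is the only closed $B$-orbit. Lemma \ref{lem:recog} gives $\W\cong\W_{c,N'}$, and $N'=N_c'$ by Proposition \ref{prop:chart}(2).
\end{proof}

\begin{remark}
By Proposition \ref{prop:orbits}, the $G$-translates of these charts cover $\X$. So the singularities of $\X$ are, smooth locally, those of spherical varieties. In particular they are rational.
\end{remark}

\section{The universal spherical stack}\label{sec:univ}

\subsection{Rigidity}
Let $\cS$ be a normal stack with a dense open substack $\cS^0$ and a morphism $u\colon\cS^0\to O$. For a normal scheme $S$ flat over $\cS$, let $\cH(S)$ be the set of $u$-morphisms $S\to\W_c$, where $S^0$ is the preimage of $\cS^0$.

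\begin{lemma}\label{lem:rigid}
If $S'\to S$ is a regular local morphism of excellent strictly henselian normal local schemes flat over $\cS$, then $\cH(S)=\cH(S')$. Consequently $\cH$ is represented by a representable \'etale morphism $\cH\to\cS$, with a tautological $u$-morphism $\ev\colon\cH\to\W_c$.
\end{lemma}
\begin{proof}
If $S_1$ is integral, normal and finite over $S$, then $S_1\times_SS'$ is local and normal, hence integral. So $S'\to S$ has geometrically integral fibers. It follows that the lifts $u'$ on $S^0$ and on $S'^0$ correspond, and so do the Weil divisors supported outside these open sets. The Cartier property and \eqref{eq:umor} descend by faithful flatness. This proves the first assertion. Applied to the strict henselizations of a smooth morphism, it shows that $\cH$ is a cartesian sheaf.
\end{proof}

A \emph{model} of a smooth variety $X$ is an effective normal stack with a rational map to $X$ that is \'etale on a dense open substack. A \emph{morphism of models} is an \'etale morphism compatible with the rational maps. Such morphisms are representable and have no non-trivial automorphisms, so models form an ordinary category. Each $\W_c$ is a model of $\Omega$. Composing its rational map with $g\in G(k)$ gives a model $g\W_c$.

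\begin{lemma}\label{lem:strict}
Let $C$ be a smooth variety and $f\colon\cN\to C\times\W_c$ a morphism of models of $C\times\Omega$. If the rational map of $\cN$ is an \'etale morphism from an open substack $\cN^0$ to $C\times O$, then $f(\cN^0)\subseteq C\times O_c$.
\end{lemma}
\begin{proof}
The largest open substack of $C\times\W_c$ on which the rational map is an \'etale morphism to $C\times O$ is $B$-stable. It contains $f(\cN^0)$ by descent. In each of its fibers over $C$, the complement of $O_c$ has a $B$-stable image in $O$ that is not dense. So this complement is empty.
\end{proof}

\subsection{Integrating the infinitesimal action}
\begin{lemma}\label{lem:integrate}
Let $w\in W_c(k)$. There are an \'etale neighborhood $\cN\to G\times\W_c$ of $(1,w)$ and an \'etale morphism $\cN\to G\times\W_c$ lifting the automorphism $(g,x)\mapsto(g,gx)$ of $G\times\Omega$. If $w\in Y$, the second morphism sends the formal neighborhood of $(1,w)$ in $G\times\{w\}$ to $G\times[Y/K]$.
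\end{lemma}
\begin{proof}
Let $\cS=G\times\W_c$, and let $u$ be the action map on the open subset $\cS^0\subseteq G\times O_c$ where it takes values in $O$. Choose a basis $\xi_1,\dots,\xi_r$ of $\operatorname{Lie}G$, and use the formal coordinates $g=\exp(s_1\xi_1)\cdots\exp(s_r\xi_r)$ on $G$. With the derivations of Proposition \ref{prop:chart}(3), the operator
\[
\exp(s_r\tilde\xi_r)\cdots\exp(s_1\tilde\xi_1)
\]
is an automorphism of $k[W_c][[s_1,\dots,s_r]]$. It defines a flat morphism $\Phi\colon\widehat S\to W_c$ from the spectrum of the completed local ring of $G\times W_c$ at $(1,w)$. By Taylor's formula, $\Phi^*h=u^*h$ for all $h\in k(\Omega)$.

We check that $\Phi(\widehat S^0)\subseteq O_c\times K$. Let $D$ be a prime divisor of $W_c$ in the complement of $O_c\times K$. If its valuation is some $v_n$, then its ideal is stable under the $\tilde\xi_i$. So $\Phi^{-1}(D)$ is the preimage of $G\times D$, which misses $\widehat S^0$. If $D$ lies over a color, choose $h\in k[O]$ with a pole along $D$. Then $\Phi^*h$ has a pole along every component of $\Phi^{-1}(D)$, and it is regular on $\widehat S^0$.

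Thus $\Phi$ defines a $u$-morphism. By Lemma \ref{lem:rigid}, it comes from a point $\eta$ of $\cH$ over $(1,w)$. Consider $(\mathrm{pr}_G,\ev)\colon\cH\to G\times\W_c$. On the fiber of $\cH$ over $1\in G$, both $\ev$ and the \'etale projection to $\W_c$ are $u$-morphisms for $u\colon O_c\to O$. They agree on the completion at $\eta$, hence near $\eta$ by Lemma \ref{lem:rigid}. By the fiberwise criterion, $(\mathrm{pr}_G,\ev)$ is \'etale on a neighborhood $\cN$ of $\eta$. The last assertion holds because the ideal of $Y$ is stable under the $\tilde\xi_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}
Let $\cM=\coprod g\W_c$, where $g\in G(k)$ and $c$ runs over the isomorphism classes of cones.

\smallskip\noindent\emph{Step 1: construction of $\U$.}
Let $\cS=g'\W_d$ and $\cT=g\W_c$ be components of $\cM$. Let $u$ be the composite of $O_d\to\Omega$ with $g^{-1}g'$, on the open set where it takes values in $O$. Let $\mathcal R_{\cS,\cT}\subseteq\cH$ be the locus where $\ev$ is \'etale. By Lemma \ref{lem:strict}, it is the product of $\cS$ and $\cT$ in the category of models. So $\mathcal R=\coprod\mathcal R_{\cS,\cT}$ is an \'etale groupoid over $\cM$ in that category. If $M\to\cM$ is a smooth atlas, then $M\times_\cM\mathcal R\times_\cM M$ is a smooth groupoid in algebraic spaces over $M$. Let $\U$ be its quotient stack. Then $\cM\to\U$ is representable, \'etale and surjective, and $\cM\times_\U\cM=\mathcal R$.

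The stack $\U$ is effective. Indeed, an automorphism of a smooth morphism $S\to\cM\to\U$ is a section of $\mathcal R$ over $S$ whose target is isomorphic to its source. A section of $\cH$ is determined by the isomorphism class of its target, so this is the identity section.

We show that $\mathcal R_{\cS,\cT}\to\cS$ is of finite type. Let $S$ be a scheme of finite type, smooth over $\cS$. A smooth $u$-morphism $S\to\cT$ pulls back prime divisors to reduced divisors. So it is determined by the lift $u'$ at the generic points, and by recording which $B$-stable prime divisor of $\cT$, if any, is dominated by each prime divisor in $S\setminus S^0$. Hence $\mathcal R_{\cS,\cT}|_S$ is a subsheaf of a finite product of direct images of finite sheaves on points of $S$, and it is constructible. It follows that $\U$ is quasi-separated. Its inertia groups contain those of $\cM$ with finite index, so they are reductive.

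\smallskip\noindent\emph{Step 2: for a smooth variety $C$, any two morphisms of models $\cN\to C\times\U$ are uniquely isomorphic.}
Uniqueness holds by effectiveness, so we may work \'etale locally on $\cN$. We can then lift the two morphisms to $C\times\cS$ and $C\times\cT$. By Lemma \ref{lem:strict} they define an \'etale morphism $\cN\to C\times\cH$. Its composite with $\mathrm{id}\times\ev$ is \'etale, so it factors through $C\times\mathcal R$. This gives the isomorphism.

By descent, a model covered by models that map to $\cM$ has a unique morphism to $\U$. This applies to $\Omega$, which is covered by the translates of $\W_0=O_0$. The two projections $\Omega\times_\U\Omega\to\Omega$ agree and $\U$ is effective, so $\Omega\to\U$ is an open immersion. Its image contains the images of all the $gO_c$, so it is dense. By Proposition \ref{prop:orbits} and Theorem \ref{thm:local}, every abstract spherical stack $\X$ also has a unique morphism to $\U$.

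\smallskip\noindent\emph{Step 3: the action.}
The group $G(k)$ permutes the components of $\cM$. Translating Lemma \ref{lem:integrate}, we find that $(g,x)\mapsto(g,gx)$ lifts, on an \'etale neighborhood of each $k$-point of $G\times\U$, to an \'etale morphism to $G\times\U$. By Step 2 these lifts glue, and we obtain a morphism $G\times\U\to\U$. Step 2 for $C=G\times G$ and for a point gives the associativity and unit isomorphisms. They are coherent because $\U$ is effective. In the same way, $\X\to\U$ is $G$-equivariant and $\W_c\to\U$ is $B$-equivariant. This proves (1).

\smallskip\noindent\emph{Step 4: the orbits.}
We also write $y_c$ for the image of $y_c$ in $\U$. By the last assertion of Lemma \ref{lem:integrate}, we have $gy_c\in By_c$ for generic $g$. So $y_c$ is general in its orbit. Theorem \ref{thm:local}, applied to the quasi-compact $G$-stable open substacks of $\U$, shows that every orbit contains some $y_c$. If $y_d\in Gy_c$, then $y_d\in By_c$. Lemma \ref{lem:local}, applied to $\W_d\times_\U\W_c\to\W_d$, then gives a morphism $\W_d\to\W_c$ preserving closed orbits. It is an isomorphism, so $d\cong c$ by Proposition \ref{prop:mor}. This proves (2).\qed

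\section{The classification}\label{sec:class}

Let $\mathcal E$ be the topos of representable \'etale $G$-stacks over $\U$. For $\X\in\mathcal E$, let $F_\X(c)$ be the set of $B$-equivariant morphisms of models $\W_c\to\X$. This is a presheaf on $\C_B$ by Proposition \ref{prop:mor}. By Step 2 above and Lemma \ref{lem:local}, the set $F_\X(c)$ is also the fiber of $\X$ over $y_c$.

The morphism $p_c\colon[\W_c/B]\to[\U/G]$ is representable, smooth and of finite type. Let $\X_c\in\mathcal E$ be the sheaf of connected components of its fibers; see \cite[(6.8)]{LMB} and \cite{Rom11}. A morphism to an \'etale sheaf is constant on these components, so $\Hom(\X_c,\X)=F_\X(c)$.

The functors $\Hom(\X_c,-)$ are thus stalks at points meeting every $G$-orbit. They preserve colimits and together detect isomorphisms. Therefore $\mathcal E$ is the category of presheaves on its full subcategory $\C'$ with objects $\X_c$. It remains to compute $\C'$.

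\begin{proposition}\label{prop:mono}
The functor $\C_B\to\C'$, $c\mapsto\X_c$, induces an equivalence $\C\simeq\C'$.
\end{proposition}
\begin{proof}
Fix a cone $d$ and put $y=y_d$. Let $\widetilde B\subseteq\widetilde G$ be the stabilizers of $y$ in $[\U/B]$ and $[\U/G]$. We have $\Hom(\X_d,\X_c)=\pi_0(\Phi_c)$, where $\Phi_c$ is the fiber of $p_c$ over $y$. This fiber is \'etale over $G/B$, equivariantly for $\widetilde G$. Its fiber over the base point is $\Hom_{\C_B}(d,c)$, by Lemma \ref{lem:local} and Proposition \ref{prop:mor}.

The orbit $\widetilde G/\widetilde B$ of the base point is open in $G/B$. Hence it is connected and its preimage is dense in the smooth space $\Phi_c$. It follows that
\[
\pi_0(\Phi_c)=\Hom_{\C_B}(d,c)/(\widetilde G^0\cap\widetilde B).
\]
The action is natural in $c$, so it is by precomposition with a subgroup $\Theta\subseteq\Aut_{\C_B}(d)$. This subgroup is the monodromy group of the $\Aut_{\C_B}(d)$-torsor $\Phi_d$ over $\widetilde G/\widetilde B$. We must show that $\Theta=\{(\mathrm{id},a):a\in R_d\}$.

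\smallskip\noindent\emph{Step 1: every $(\phi,a)\in\Theta$ has $\phi=\mathrm{id}$.}
The identity component $I$ of the inertia group of $y$ is a torus with cocharacter lattice $\ker\beta$. The automorphism of $\W_d$ defined by $b\in\widetilde B$ acts on $I$ by conjugation by $b^{\pm1}$. As $I$ is normal in $\widetilde G$, it is centralized by $\widetilde G^0$. So $\phi$ is the identity on $\ker\beta$. Since $\beta\phi=\beta$, it is unipotent. It also has finite order, because it preserves $\sigma$. Hence $\phi=\mathrm{id}$.

\smallskip\noindent\emph{Step 2: reduction to a Kummer cover.}
Choose $\gamma\colon\Spec k[[t]]\to\W_d$ with closed point $y$ and generic point in $O_d$. The rule $(gB,t)\mapsto g^{-1}\gamma(t)$ defines a morphism $G/B\times\Spec k[[t]]\to[\U/B]$. Let $\kappa=k(G/B)$, and pull back $[\W_d/B]$ to an \'etale sheaf on $\Spec\kappa[[t]]$. Its closed fiber is the generic fiber of $\Phi_d$. Its generic fiber is the pull-back $\Psi$ of the $N/N_d'$-torsor $O_d\to O$. The map from the closed stalk to the generic stalk commutes with the Galois action and is equivariant for $(\phi,a)\mapsto a$. So $\Psi$ is unramified, and its monodromy group is $\Theta\subseteq N/N'_d$.

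A point of the closed stalk gives a morphism $\Spec\bar\kappa[[t]]\to[\W_d/B]$ through the closed point. Its orders of contact with the Cartier divisors form a vector $n\in\sigma^\circ$. The vector $v=\beta(n)$ satisfies $\langle\lambda,v\rangle=\operatorname{ord}_tf_\lambda(g^{-1}\gamma)$ for general $g$.

For a color $D$, let $D_0$ be the special fiber of the closure of the divisor $\{gB:g^{-1}\gamma\in D\}$ of $(G/B)_{k((t))}$. The torsor $\Psi$ is obtained by extracting roots of the $f_\lambda(g^{-1}\gamma)$. So its residual cover of $G/B$ is obtained by extracting roots of their leading coefficients, whose divisors are $\sum_D\langle\lambda,\rho(D)\rangle D_0$. The inertia group along a prime divisor $E\subseteq G/B$ is therefore generated by the class of
\[
\iota_E=\sum_D\operatorname{mult}_E(D_0)\,\rho(D).
\]
As $G/B$ is simply connected, these classes generate $\Theta$.

\smallskip\noindent\emph{Step 3: computation of the inertia.}
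Every $E$ dominates $G/P_\alpha$ for some simple root $\alpha$, and then meets a general line $gP_\alpha/B$ transversally. On this line the divisors $D_0$ cut out the limits, as $t\to0$, of the points $z$ of Section \ref{sec:colors} attached to $x=g^{-1}\gamma(t)$. If there is only one limit point, then $\iota_E=\alpha^\vee|_\Lambda\in N_T$ by \eqref{eq:coroot}. If there are two, then $\alpha\in\Pi_2$, and the divisors through them have $\iota_E=\rho(D_{z_1})$ and $\iota_E=\rho(D_{z_2})$.

The general point $gB$ lies on no $D_0$, so the $z_i$ have finite limits. By \eqref{eq:disc}, these limits are distinct if and only if $\langle\alpha,v\rangle=0$. Thus $\Theta$ is generated by the $\rho(D_{z_i})$ for the roots $\alpha\in\Pi_2$ with $\langle\alpha,v\rangle=0$.

Suppose that such an $\alpha$ does not vanish on $\beta(N_d)$. It vanishes at the interior point $n$, so it is positive on some generator of $\sigma$. By Section \ref{sec:colors}, this generator is the vector of an element of $\F$ over some $D_{z_i}$. Then $\rho(D_{z_i})\in\beta(N_d)$, and both $\rho(D_{z_1})$ and $\rho(D_{z_2})$ lie in $N_d'$ by \eqref{eq:coroot}. Such roots contribute nothing, and $\Theta$ is the image of $R_d$.
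\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Proposition \ref{prop:mono}, the functor $\X\mapsto F_\X$ is an equivalence from $\mathcal E$ to presheaves on $\C$. Every object of $\mathcal E$ is normal, effective and quasi-separated, with reductive inertia groups. By Theorem \ref{thm:univ}, the category of abstract spherical stacks is therefore the full subcategory of quasi-compact objects that are isomorphisms over $\Omega$.

The last condition says that $F_\X(0)$ is a point. A quasi-compact object has finite fibers and lies over finitely many orbits. Conversely, if $F_\X$ satisfies the finiteness conditions, then $\X$ is covered by finitely many stacks $G\times\W_c$. Finally, the orbits over $Gy_c$ are the orbits in $F_\X(c)$ of the stabilizer of $y_c$. This stabilizer acts through $\Aut(\X_c)=\Aut(c)$, and maps onto it because every automorphism of $\W_c$ preserves the closed orbit.
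\end{proof}

\section{Quotient stacks and the quasi-affineness conjecture}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:quot}}
A colored complex $F$ is \emph{untwisted} if the following holds for every $c$ and $x\in F(c)$. The cone $c$ is symmetric, and two morphisms $(\phi,a),(\phi',a')\colon d\to c$ give the same pull-back of $x$ if and only if $\phi=\phi'$.

A \emph{stacky colored fan} is a colored fan for $\Omega$ in the sense of \cite{Kno91}, together with a finite index sublattice $N_\sigma\subseteq N\cap\Q\sigma$ containing $\rho(\F)$ for each of its colored cones $(\sigma,\F)$. We require that $N_\tau=N_\sigma\cap\Q\tau$ for every colored face $\tau$ of $\sigma$. For tori these are the data of \cite{Tyo12,GM}.

\smallskip\noindent\emph{Proof of (1).}
Let $c$ be symmetric, so that $\F/N\subseteq\D$. The line bundles $\cO(\sum_D\langle m,\rho_cD\rangle D)$ define a $G$-equivariant $K_c$-torsor over $\Omega$. It is a spherical $G\times K_c$-homogeneous space with weight lattice $\Lambda\oplus M_c$, valuation cone $\V\times(N_c)_\Q$ and colors $\D$. The pair $((\beta,\mathrm{id})\sigma,\F/N)$ is a colored cone for it in the classical sense. Let $X_c$ be the corresponding simple embedding, and put $\cS_c=[X_c/K_c]$.

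The complement of the colors outside $\F/N$ in $X_c$ is $W_{c,N}$, and it contains the open $B$-orbit of every orbit \cite{Kno91}. So every element of $F_{\cS_c}(d)$ factors through $\W_{c,N}$. By Proposition \ref{prop:chart}(5) and Lemma \ref{lem:local},
\begin{equation}\label{eq:standard}
F_{\cS_c}(d)=\Hom_{\C_B}(d,c)/N=\{\phi:(\phi,0)\text{ is a face map }d\to c\}.
\end{equation}

Conversely, let $[X/K]$ be a spherical quotient with open orbit $\Omega$ and with $X$ simple. The complement in $X$ of the colors not containing the closed orbit is affine and satisfies the hypotheses of Lemma \ref{lem:recog}. Its quotient by $K$ is birational to $O$, so it is $\W_{c,N}$ for a symmetric cone $c$. Hence $[X/K]$ also has the complex \eqref{eq:standard}, and $[X/K]\cong\cS_c$.

Spherical varieties are covered by simple ones. Moreover, the smallest $G$-stable open neighborhood of the orbit of $x\in F(c)$ corresponds to the subpresheaf generated by $x$. The condition in the definition of untwisted says exactly that this subpresheaf is \eqref{eq:standard}.\qed

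\smallskip\noindent\emph{Proof of (2).}
Let $\X$ be separated, with complex $F$. Its inertia groups are finite, so $\beta$ is injective for all cones that occur. Let $x\in F(c)$ and $x'\in F(c')$, and suppose that $\beta(\sigma_c^\circ)\cap\beta(\sigma_{c'}^\circ)$ meets $\V$. We claim that for every $a\in N$ there is an isomorphism $(\phi,a)\colon c\to c'$ with $(\phi,a)^*x'=x$.

We may assume that the cones are non-zero. Choose interior lattice points $n,n'$ with $\beta(n)=\beta(n')\in\V$. Choose a discrete valuation ring $V$ in a finite extension of $k(O_0)$ whose normalized valuation restricts to $\beta(n)$. By \eqref{eq:umor}, the vectors $n$ and $n'$ define morphisms from $\Spec V$ to $\W_c$ and $\W_{c'}$ through the closed orbits. For the generic lifts we take the projection $O_0\to O_c$, and the projection $O_0\to O_{c'}$ followed by $a$.

The two morphisms agree in $\X$ by separatedness, so they define $\Spec V\to\W_c\times_\X\W_{c'}$. By Lemma \ref{lem:local}, the closed point lies on a section over $\W_c$. This section is open, so it contains $\Spec V$. We obtain a morphism $\W_c\to\W_{c'}$ over $\X$ that preserves closed orbits and is given by $a$ generically. The claim follows.

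Taking $x=x'$, we see that $c$ is symmetric and that $x$ is fixed by all $(\mathrm{id},a)$. Taking $a=0$, we see that $F(c)$ has at most one element, and that non-isomorphic cones have no common interior point in $\V$. So the cones that occur form a stacky colored fan, which determines $F$.

Conversely, given a stacky colored fan, let $F(c)$ be a point if $c$ is isomorphic to one of its cones, and empty otherwise. This complex is untwisted, so its stack $\X$ is the union of the $\cS_c$. Let $X$ be the spherical variety of the underlying colored fan. By the classical theory, the projections of the $X_c$ to $X$ exist and glue to a morphism $\X\to X$ that is bijective on orbits. Over the $B$-stable affine chart of a cone, this morphism is $[W_{c,N}/K_c]\to W_{c,N}/\!\!/K_c$. The stabilizers are finite by Proposition \ref{prop:chart}(2), so it is a proper coarse space morphism. The translates of these charts cover $X$. Hence $\X$ is separated with coarse space $X$.\qed

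\subsection{Proof of Theorem \ref{thm:conj}}
Let $\Y\subseteq\X$ be a big open quasi-affine scheme, and let $A=\cO(\X)=\cO(\Y)$. The $B$-eigenfunctions in $A$ span a finitely generated monoid algebra, so $A$ is finitely generated. Let $\pi\colon\X\to X=\Spec A$ be the natural morphism. We first show that it is \'etale.

Let $f\colon\W_c\to\X$ be a chart. If $S\to\X$ is a morphism from an affine scheme, then $S\times_\X W_c$ is affine and $K_c$ acts freely on it. So $f$ is affine, and $f^{-1}(\Y)$ is a separated big open subscheme of $\W_c$. Hence distinct prime divisors of $\W_c$ define distinct valuations of $k(O_c)$. There are no colors of type $2a$, so Lemma \ref{lem:cover} shows that each $B$-stable prime divisor of $\X$ has at most one prime divisor of $\W_c$ over it.

Since $\X$ is smooth and $\Pic(\X)=0$, each of these divisors of $\X$ is the divisor of some $f_\lambda$ with $\lambda\in\Lambda$. Thus $\beta^*\colon\Lambda\to M_c$ is surjective. The algebra $k[W_{c,N}]$ then has a unit in every degree, so $\W_{c,N}$ is the spectrum of its part of degree zero. This part consists of the functions on $O$ that are regular along the divisors meeting the image of $f$. It equals $A[h^{-1}]$, where $h$ is an equation of the remaining $B$-stable prime divisors. So $\pi f$ is \'etale by Proposition \ref{prop:chart}(5). By equivariance and Theorem \ref{thm:local}, the morphism $\pi$ is \'etale, and it is representable by Lemma \ref{lem:eff}.

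The restriction of $\pi$ to $\Y$ is an open immersion. So the diagonal $\X\to\X\times_X\X$ is an affine open immersion whose image contains the big open subspace $\Y\times_X\Y$. The complement of an affine open immersion has pure codimension one, so the diagonal is an isomorphism. Therefore $\pi$ is an open immersion.\qed

\subsection{Examples}
\begin{example}[A twist]\label{ex:twist}
Let $G=\Gm$ and $H=\mu_2$, so that $N_T=2N$. Let $c$ be a ray with $N_c=2N$, and let $F(c)=N/2N$. The corresponding stack is the bug-eyed line \cite{Kol92}, the algebraic space obtained from $\A^1$ by identifying $x$ with $-x$ for $x\neq0$. It is smooth with affine diagonal, and it is not locally a spherical quotient. This shows that \cite[Theorem 1.2]{JLT} needs an additional hypothesis. Its proof assumes that $H$ acts trivially on a stack as soon as it does so on a dense open substack, which fails here.
\end{example}

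\begin{example}[A half-color]\label{ex:half}
Let $\Omega=\mathrm{Sp}_4/\mathrm{GL}_2$, with short simple root $\alpha_1$ and long simple root $\alpha_2$. The spherical roots $2\alpha_1$ and $\alpha_2$ form a basis of $\Lambda$. In the dual coordinates, $\V$ is the negative quadrant, $N_T=2N$ and $\rho(D_{\alpha_1})=(2,-1)$. The two colors attached to $\alpha_2$ have vector $(-1,1)$.

Let $N_c$ and $\sigma$ be generated by $(2,-1)$ and $(-2,0)$, and let $\F=\{D_{\alpha_1}^+\}$. This is a cone which is not symmetric. Here $N_c'=N_c$ and $P=B$, so $\W_c\cong\A^6$. Since $N_c'+R_0=N$, the stack $\X_c$ is a smooth Deligne--Mumford abstract spherical stack with open orbit $\Omega$. As $\mathrm{GL}_2$ is connected, every connected representable equivariant \'etale neighborhood of its closed orbit has open orbit $\Omega$ and involves the cone $c$. By Theorem \ref{thm:quot}, no such neighborhood is a spherical quotient.
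\end{example}

\begin{example}[Colors of type $2a$ in Theorem \ref{thm:conj}]\label{ex:conj}
Let $\X=[((k^2\otimes k^2)\times\Gm)/\mathrm O_2]$, where $\mathrm O_2$ acts on the second tensor factor, and on $\Gm$ through the determinant. This is a smooth abstract spherical stack for $G=\mathrm{GL}_2\times\Gm$ with affine diagonal. We have $\Pic(\X)=0$, because the only non-trivial character of $\mathrm O_2$ is the weight of a unit. The complement of the null cone of $\mathrm{SO}_2$ gives a big open quasi-affine scheme. But the points over $\{0\}\times\Gm$ have inertia group $\Gm$, so $\X$ is not a scheme.
\end{example}

\end{document}
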